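# A short proof of real-rootedness and interlacing for dual Chow polynomials of paving matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang and Xiao proved that the dual Chow polynomial and the dual right augmented Chow polynomial of a paving matroid have only negative real zeros, and that the first interlaces the second. We give a short proof that starts from the flag $h$-vector expressions for these polynomials and uses no earlier real-rootedness or interlacing theorem. Ordering the ground set at random makes the labels along each maximal chain of flats independent. One induction then shows that the ratio of the two polynomials maps the upper half-plane to itself. The same proof covers every matroid of rank $r$ in which flats of equal rank $k\le r-2$ have equal size.

## 1. Introduction

Let $M$ be a matroid of rank $r\ge1$ on a finite set $E$. For $S\subseteq[r-1]=\{1,\dots,r-1\}$, let $\alpha(S)$ be the number of chains of flats whose set of ranks is $S$. The *flag $h$-vector* $\beta$ is determined by $\alpha(S)=\sum_{S'\subseteq S}\beta(S')$. Call $S$ *stable* if it contains no two consecutive integers, and put

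$$
\Gamma(z)=\sum_{\substack{S\subseteq[r-1]\text{ stable}\\ r-1\notin S}}\beta([r-1]\setminus S)\,z^{|S|},
\qquad
\Delta(z)=\sum_{\substack{S\subseteq[r-1]\text{ stable}\\ r-1\in S}}\beta([r-1]\setminus S)\,z^{|S|}.
$$

The *dual Chow polynomial* and the *dual right augmented Chow polynomial* of $M$ are

$$
H^*_M(x)=(1+x)^{r-1}\,\Gamma(z),\qquad
F^*_M(x)=(1+x)^{r}\bigl(\Gamma(z)+\Delta(z)\bigr),\qquad
z=\frac{x}{(1+x)^2}. \tag{1}
$$

In rank $0$ both equal $1$. Caiolo, Ferroni and Hoster [CFH] introduced these polynomials through the incidence algebra and proved (1) for all bounded graded posets. As in [LWX, (2.1)–(2.2)], we take (1) as the starting point.

**Theorem.** *Let $M$ be a paving matroid of rank $r$ or, more generally, a matroid of rank $r$ satisfying*

> (U) *for each $k\le r-2$, all flats of rank $k$ have the same cardinality.*

*Then $H^*_M$ and $F^*_M$ have only negative real zeros, and $H^*_M$ interlaces $F^*_M$. That is, for $r\ge 1$ the zeros $\eta_j$ of $H^*_M$ and $\varphi_j$ of $F^*_M$ satisfy*

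$$
\varphi_r\le\eta_{r-1}\le\varphi_{r-1}\le\dots\le\eta_1\le\varphi_1<0 .
$$

A matroid is *paving* if every set of at most $r-1$ elements is independent. Its flats of rank $k\le r-2$ then have exactly $k$ elements, so (U) holds.

**Previous results.** Real-rootedness and interlacing were conjectured for all matroids in [CFH], where real-rootedness was proved for uniform matroids [CFH, Corollary 6.11]. For the ordinary Chow polynomials, Brändén and Vecchi [BV] had proved real-rootedness for paving matroids and perfect matroid designs.

The paving case of the Theorem is due to Liu, Wang and Xiao [LWX], and theirs is the only earlier proof I know. They compute the Möbius function of a paving matroid and use a chain formula to write $H^*_M$ as a signed sum over uniform matroids. They expand this sum in refined Eulerian polynomials and prove an inequality for ratios of the coefficients. They then apply an interlacing theorem of Hoster and Stump [HS, Theorem 3.3], a truncation identity, and a lemma that transfers interlacing from $\gamma$-polynomials.

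**What is new.** The main contribution is a simpler proof, which is self-contained given (1). It rests on two changes.

- We average the standard chain labeling over a random order of $E$. This removes the Möbius function computation, the reduction to uniform matroids and all the binomial estimates.
- We fix a non-real $x$ and compare complex numbers instead of polynomials. This removes the need for the theory of interlacing sequences and for the transfer from $\gamma$-polynomials. A short induction, given in full, takes the place of the Hoster–Stump theorem.

The extension to (U) requires no extra work and appears to be new. It includes all perfect matroid designs, such as finite projective and affine geometries and their truncations.

**Borrowed ideas.** The two rules in Section 2 are pointwise versions of standard rules for interlacing polynomials (see [Br]). Recursion (3) and Lemma 2 are continuous, weighted analogues of the recursion and interlacing diagram in [HS]; see also [CFL]. The use of the increasing factor $e^{bt}-1$ in Section 4 corresponds to the monotone ratios and summation by parts in [LWX, Proposition 4.5 and Lemma 4.6]. None of these results is assumed.

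## 2. Comparing complex numbers

Fix $x$ in the open upper half-plane $\mathbb C_+$, put $z=x/(1+x)^2$, and let

$$
C=\{\lambda+\mu z:\ \lambda,\mu\ge0,\ \lambda+\mu>0\}.
$$

Both $1+x$ and $(1+x)z=1-\frac1{1+x}$ lie in $\mathbb C_+$, so

$$
(1+x)\,C\subseteq\mathbb C_+ . \tag{2}
$$

In particular $0\notin C$.

By a *positive combination* we mean a nonempty finite sum with positive coefficients, or an absolutely convergent integral against a nonzero positive measure. A positive combination of elements of $C$ lies in the closed convex cone $C\cup\{0\}$ and is nonzero by (2). Hence it lies in $C$.

For complex numbers $u,v$, write

$$
u\preceq v\quad\text{if } u,v\neq0 \text{ and } v/u\in C .
$$

Clearly $u\preceq u$ for $u\ne0$. The relation need not be transitive, but it obeys two rules.

**Flip rule.** *We have $u\preceq v$ if and only if $v\preceq zu$.*

Indeed, the involution $c\mapsto z/c$ maps $C$ to itself, because
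$$\frac{z}{\lambda+\mu z}=\frac{\mu|z|^2+\lambda z}{|\lambda+\mu z|^2}.$$

**Sum rule.** *If one side of $\preceq$ is held fixed, we may take positive combinations on the other side.*

Indeed, $u\preceq v$ says that $v\in uC$, and by the flip rule it also says that $u\in(v/z)C$.

An *interval* will mean a nonempty open subinterval of $(0,\infty)$, possibly unbounded. Write $I\le J$ if $\inf I\le\inf J$ and $\sup I\le\sup J$.

**Lemma 1.** *Let $f:(0,\infty)\to\mathbb C$ be integrable, with $f(s)\preceq f(t)$ whenever $s<t$. Then $\int_I f\preceq\int_J f$ whenever $I\le J$.*

*Proof.* If $I$ lies entirely to the left of $J$, apply the sum rule on each side.

If $I=J$, we need only $\int_I f\ne0$. Cut $I$ into a left part $I_1$ and a right part $I_2$. The first case and the sum rule give $\int_{I_1}f\preceq\int_{I_1}f+\int_{I_2}f$, so the right side is nonzero.

In general, cut $I$ into $I\setminus J$ and $I\cap J$, and cut $J$ into $I\cap J$ and $J\setminus I$, discarding endpoints and empty pieces. Each piece of $I$ equals or lies to the left of each piece of $J$. The first two cases and the sum rule finish the proof. ∎

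## 3. Random words

The *ascent set* of a word $(t_1,\dots,t_k)$ of real numbers is $S=\{i:t_i<t_{i+1}\}$. Define its *weight* by

$$
w(t_1,\dots,t_k)=\begin{cases}z^{|S|}&\text{if $S$ is stable},\\ 0&\text{otherwise.}\end{cases}
$$

Appending a letter smaller than the last one leaves the weight unchanged. Appending a larger letter multiplies the weight by $z$, unless the word already ends with an ascent, in which case the weight becomes $0$.

Let $X_1,X_2,\dots$ be independent exponential random variables with arbitrary rates $m_1,m_2,\ldots>0$. Thus $X_k$ has density $\rho_k(t)=m_ke^{-m_kt}$ on $(0,\infty)$. For $t>0$ put

$$
T_k(t)=\mathbb E\,w(X_1,\dots,X_{k-1},t)=D_k(t)+A_k(t),
$$

where $A_k(t)$ is the contribution of the words that end with an ascent and $D_k(t)$ is the contribution of the others. These functions are bounded, and $T_1=D_1=1$.

For an interval $I$ write $T_k[I]=\int_IT_k(t)\rho_k(t)\,dt$, and define $D_k[I]$ and $A_k[I]$ in the same way. Conditioning on $X_k$ gives

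$$
D_{k+1}(t)=T_k[(t,\infty)],\qquad A_{k+1}(t)=z\,D_k[(0,t)]. \tag{3}
$$

**Lemma 2.** *For all $k\ge1$ and all intervals $I\le J$,*

$$
\text{(i) } D_k[I]\preceq D_k[J],\qquad
\text{(ii) } T_k[I]\preceq T_k[J],\qquad
\text{(iii) } T_k[J]\preceq zD_k[I].
$$

*Proof.* For $k=1$ all the integrals are positive reals, and the claims hold because $1,z\in C$. Assume (i)–(iii) for $k$. We prove them for $k+1$.

(i) For $s<t$ we have $(s,\infty)\le(t,\infty)$, so (3) and hypothesis (ii) give $D_{k+1}(s)\preceq D_{k+1}(t)$. Apply Lemma 1 to $D_{k+1}\rho_{k+1}$.

(ii) For $s<t$ put $L=(0,s)$, $K=(s,t)$ and $R=(t,\infty)$. By (3),

$$
T_{k+1}(s)=T_k[K]+B,\qquad T_{k+1}(t)=B+zD_k[K],\qquad\text{where } B=T_k[R]+zD_k[L].
$$

Since $L\le K\le R$, the induction hypothesis and the sum rule give

$$
\begin{aligned}
&T_k[K]\preceq T_k[R] \ \text{ and }\ T_k[K]\preceq zD_k[L], &&\text{so } T_k[K]\preceq B;\\
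&T_k[R]\preceq zD_k[K] \ \text{ and }\ zD_k[L]\preceq zD_k[K], &&\text{so } B\preceq zD_k[K].
\end{aligned}
$$

In particular $B\neq0$, so $B\preceq B$. Also $T_k[K]\preceq zD_k[K]$ by hypothesis (iii). Thus each of the two summands of $T_{k+1}(s)$ is $\preceq$ each of the two summands of $T_{k+1}(t)$, and so $T_{k+1}(s)\preceq T_{k+1}(t)$. Apply Lemma 1 to $T_{k+1}\rho_{k+1}$.

(iii) For all $s,t>0$, in either order, we have $(0,t)\le(s,\infty)$. So (3) and hypothesis (iii) give $D_{k+1}(s)\preceq A_{k+1}(t)$. Integrating on each side gives $D_{k+1}[I]\preceq A_{k+1}[J]$. We have already shown that $D_{k+1}[I]\preceq D_{k+1}[J]$. The sum rule gives $D_{k+1}[I]\preceq T_{k+1}[J]$, and the flip rule turns this into (iii). ∎

## 4. Proof of the Theorem

For $r=0$ and $r=1$ the pair $(H^*_M,F^*_M)$ is $(1,1)$ and $(1,1+x)$ respectively, and there is nothing to prove. Let $r\ge2$.

### Step 1. Label the chains

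We recall the classical labeling of Stanley and Björner ([Bj], [St, §3.14]), with its proof. Assign distinct real numbers $\xi_p$ to the elements $p\in E$. Label each covering pair of flats $G\subset G'$ by $\min\{\xi_p:p\in G'\setminus G\}$. The labels along a saturated chain are distinct.

Between any two flats $G\subsetneq G'$ there is exactly one saturated chain with increasing labels. To see this, let $p$ minimize $\xi_p$ over $G'\setminus G$. Then $\xi_p$ is the smallest label on every saturated chain from $G$ to $G'$. An increasing chain must therefore step first to the closure of $G\cup\{p\}$. After that step all labels are larger, and the claim follows by induction.

It follows that $\alpha(S)$ counts the maximal chains whose descents all lie in $S$. Hence $\beta(S)$ counts those with descent set exactly $S$. Equivalently, $\beta([r-1]\setminus S)$ counts those with ascent set $S$. Therefore:

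- $\Gamma(z)$ is the total weight of the label words of the maximal chains that end with a descent;
- $\Delta(z)$ is the total weight of those that end with an ascent.

### Step 2. Choose the labels at random

Step 1 holds for every choice of distinct $\xi_p$. So we may take the $\xi_p$ to be independent exponential variables of rate $1$, and take expectations.

Along a maximal chain $G_0\subset\dots\subset G_r=E$, the labels are minima over disjoint sets. They are therefore independent exponential variables, with rates $|G_k\setminus G_{k-1}|$. By (U), these rates have the form

$$
m_1,\ \dots,\ m_{r-2},\ a,\ b,
$$

where only $a$ and $b$ depend on the chain, and their sum $m=a+b=|E\setminus G_{r-2}|$ does not.

Use Section 3 with these $m_1,\dots,m_{r-2}$ and with $m_{r-1}=m$. Write $T,D,\rho$ for $T_{r-1},D_{r-1},\rho_{r-1}$. For each chain, condition on the value $t$ of its next-to-last label, which has density $ae^{-at}$. The last label exceeds $t$ with probability $e^{-bt}$. Summing over maximal chains, we get

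$$
\Gamma(z)=\sum_{\text{chains}}\int_0^\infty T(t)\,(1-e^{-bt})\,ae^{-at}\,dt,
\qquad
\Delta(z)=\sum_{\text{chains}}\int_0^\infty zD(t)\,e^{-bt}\,ae^{-at}\,dt. \tag{4}
$$

Now $e^{-bt}ae^{-at}=\frac am\rho(t)$, and

$$
(1-e^{-bt})\,ae^{-at}=\frac am\,(e^{bt}-1)\,\rho(t)=\frac{ab}m\,\rho(t)\int_0^te^{bs}\,ds .
$$

Since $T$ is bounded and $b<m$, Fubini's theorem turns (4) into

$$
\Gamma(z)=\sum_{\text{chains}}\frac{ab}{m}\int_0^\infty e^{bs}\,T[(s,\infty)]\,ds,
\qquad
\Delta(z)=\Bigl(\sum_{\text{chains}}\frac am\Bigr)\,zD[(0,\infty)].
$$

By Lemma 2(iii), $T[(s,\infty)]\preceq zD[(0,\infty)]$ for every $s>0$. The sum rule gives $\Gamma(z)\preceq\Delta(z)$, and then $\Gamma(z)\preceq\Gamma(z)+\Delta(z)$. Since $x\in\mathbb C_+$ was arbitrary, (1) and (2) yield

$$
H^*_M(x)\ne0,\qquad F^*_M(x)\ne0,\qquad \frac{F^*_M(x)}{H^*_M(x)}\in\mathbb C_+
\qquad\text{for all }x\in\mathbb C_+ . \tag{5}
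$$

### Step 3. Read off the zeros

By Step 1, $\beta$ is nonnegative. Moreover $\beta([r-1])>0$, because each maximal chain has decreasing labels with positive probability. By (1), $H^*_M$ and $F^*_M$ have nonnegative coefficients and degrees $r-1$ and $r$. Their constant and leading coefficients all equal $\beta([r-1])$. So they have no zeros in $[0,\infty)$. By (5) and complex conjugation, they have no non-real zeros. Thus all their zeros are negative.

Interlacing follows from (5) by a classical argument. With arguments taken in $(0,\pi)$, the function

$$
\theta(x)=\sum_{j=1}^{r}\arg(x-\varphi_j)-\sum_{j=1}^{r-1}\arg(x-\eta_j)
$$

is a continuous argument of $F^*_M/H^*_M$ on $\mathbb C_+$. It tends to $\pi/2$ as $x\to i\infty$, and by (5) it is never a multiple of $\pi$. Hence $0<\theta<\pi$ on $\mathbb C_+$. Letting $x$ tend to a real number $t$ that is not a zero of either polynomial gives

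$$
0\le\#\{j:\varphi_j>t\}-\#\{j:\eta_j>t\}\le1 .
$$

With the zeros listed in weakly decreasing order, the left inequality forces $\eta_j\le\varphi_j$, and the right one forces $\varphi_{j+1}\le\eta_j$. This proves the Theorem. ∎

**Example.** Let $M$ be the rank-$3$ paving matroid on six points whose only nontrivial lines are two disjoint three-point lines. Then $m_1=1$, $D(t)=e^{-t}$ and $T(t)=e^{-t}+z(1-e^{-t})$. Six maximal chains have $(a,b)=(2,3)$, and eighteen have $(a,b)=(1,4)$. Formula (4) gives $\Gamma=8+10z$ and $\Delta=5z$. Hence $H^*_M=8+26x+8x^2$ and $F^*_M=8+39x+39x^2+8x^3$, in agreement with the example in [LWX, Section 3].
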